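# De Rham's theorem fails for Banach manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a contractible open subset of a Banach space carrying a closed smooth 2-form that is not exact. We also construct a metrizable Banach manifold that is homotopy equivalent to a circle, on which every closed 1-form is exact and smooth functions do not separate points. In the positive direction, we prove de Rham's theorem for a class of separable Banach manifolds that need not have smooth partitions of unity, including continuous loop spaces.

## 1. Introduction

Manifolds are metrizable and modelled on real Banach spaces. "Smooth" means Fréchet $C^\infty$. In a chart, a $k$-form is a smooth map into the space of bounded alternating $k$-linear forms. We work in ZFC.

Integration defines the de Rham map
$$\rho_k:H^k_{dR}(M)\to H^k(M;\mathbb R).$$
The problem is whether this map is an isomorphism for every Banach manifold $M$.

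### Previous results

The answer is yes if $M$ has smooth partitions of unity [KM, §34]. This hypothesis is restrictive: already $\ell^1$ and $C[0,1]$ have no smooth bump functions [KM, 14.11]. Kihara [Ki] asks when continuous and smooth homotopy classes of maps agree, and likewise for principal bundles. He proves that they do under a hereditary form of smooth paracompactness.

Without partitions of unity, the following is known.

- Closed forms of positive degree are exact on *smoothly* contractible manifolds [GN, Theorem 3.6.28].
- Patyi and Simon [PS] prove cohomology vanishing for sheaves of *real analytic* sections over open sets, and their closed split analytic submanifolds, in spaces with an unconditional basis.
- Atkin [A] proves global extension theorems for smooth functions on separable manifolds, assuming local extensibility.

De Rham's theorem fails for singular diffeological spaces such as irrational tori [IZ]. To my knowledge, no counterexample was known among Banach manifolds.

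### New results

**Theorem A.** There are a Banach space $E$, an open set $U\subset E$ homeomorphic to $E$, and a smooth principal circle bundle $P\to U$ with the following properties.

1. $U$ carries a closed smooth 2-form that is not exact.
2. $P$ is topologically trivial, so $H^1(P;\mathbb R)=\mathbb R$. However, $H^1_{dR}(P)=0$.
3. Every smooth function on $P$ is constant on each fibre.

The map $\rho_0$ is always bijective and $\rho_1$ is always injective. Every other failure occurs.

**Corollary B.** For each $k\ge2$ there is a Banach manifold for which $\rho_k$ is not injective. For each $k\ge1$ there is one for which $\rho_k$ is not surjective. Moreover:

- $P$ has no injective smooth map into any Hausdorff locally convex space;
- $P\to U$ is not smoothly trivial;
- some continuous map $P\to S^1$ is not homotopic to a smooth map.

In particular, Kihara's smoothing theorems do not extend to all Banach manifolds.

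Following Belitskii and Rayskin [BR], a *blid map* on a Banach space is a smooth self-map with bounded range that is the identity near $0$.

**Theorem C.** Let $M$ be a separable manifold whose model spaces have blid maps. Then $H^m(M,\Omega^k)=0$ for all $m\ge1$ and $k\ge0$, and de Rham's theorem holds for $M$.

This applies to every open subset of $C(K,N)$, where $K$ is compact metrizable and $N$ is a separable finite-dimensional manifold. It also applies to the unitary group of every separable unital C\*-algebra.

The space $E$ in Theorem A is nonseparable. I do not settle the problem for separable model spaces without blid maps.

### Method

Our arguments have a parallel in Wu's treatment of projectivity [W]. There, smooth partitions of unity serve to patch local lifts through linear quotient maps [W, Corollary 6.4]. The lifting property fails for the irrational torus because smooth periodic data are forced to be constant [W, Example 6.8].

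Both facts have loose analogues here. Our set $U$ consists of the approximate lifts of a periodic map through a linear quotient map. A continuous lift exists, which makes $U$ contractible. A rigidity theorem forces smooth quasi-periodic functions to vanish, and this produces the de Rham class. Theorem C is proved by patching local lifts without a partition of unity.

## 2. Two lemmas

The first lemma is a version of a result of Hájek [H], and the symmetrization is his idea. Derivatives on $\mathbb R^N$ are measured using the supremum norm.

**Lemma 1.** For $C,\varepsilon>0$ there is $N=N(C,\varepsilon)$ with the following property. If $F\in C^2(\mathbb R^N)$ and $\|F'\|,\|F''\|\le C$ on $[0,1]^N$, then $|F(e_i)-F(0)|\le\varepsilon$ for some $i$.

*Proof.* Choose $n\ge2$ with $9C/(2n)\le\varepsilon$, and put $N=2(n^{n+1}+1)$. Suppose the conclusion fails. After restricting to half of the coordinates and possibly changing sign, we have $F(e_i)-F(0)>\varepsilon$ for all $i$. After averaging over permutations, $F$ is also symmetric. These operations preserve the derivative bounds.

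Since $\sum_i|\partial_iF|\le C$, symmetry gives the following for $y$ in the cube:

$(*)$ If $y$ is constant on a set $S$ of coordinates, then $|\partial_iF(y)|\le C/|S|$ for $i\in S$.

Single out one basis vector $e$. Among the other coordinates choose sets $S_0\supset\dots\supset S_n$ with $|S_k|=n^{n+1-k}$. Put
$$y_k=\frac1n\sum_{l=1}^k1_{S_l},\qquad y_0=0.$$
Let $\theta\in\{0,1\}$. The point $y_{k-1}+\theta e$ is constant on $S_{k-1}$, so $(*)$ gives $|F'(y_{k-1}+\theta e)1_{S_k}|\le C/n$. By Taylor's formula,
$$|F(y_k+\theta e)-F(y_{k-1}+\theta e)|\le \frac{3C}{2n^2}.$$
Hence $|F(y_n)-F(0)|$ and $|F(y_n+e)-F(e)|$ are both at most $3C/(2n)$.

For $0\le k<n$, the vector $y_n$ equals $k/n$ on $S_k\setminus S_{k+1}$, which has at least $n$ elements. So $(*)$ gives $|F'(y_n+\frac kn e)e|\le C/n$. Applying Taylor's formula and summing over $k$ gives $|F(y_n+e)-F(y_n)|\le3C/(2n)$.

Altogether $|F(e)-F(0)|\le9C/(2n)\le\varepsilon$, a contradiction. ∎

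The second lemma is a non-additive version of Rosenthal's disjointification lemma [R], for countably many levels at once. Its proof builds on Kupka's selector argument [Kup].

Let $(A_j)_{j\in J}$ be a nonempty countable family of disjoint sets of cardinality $\aleph_1$, with union $A$. Call $B\subset A$ *full* if every $B\cap A_j$ is uncountable. Every full set splits into $\aleph_1$ disjoint full sets.

**Lemma 2.** For each $\alpha\in A$, let certain nonempty subsets of $A$ be called $\alpha$-bad. Suppose there are integers $N_j$ such that no $\alpha\in A_j$ has $N_j$ pairwise disjoint $\alpha$-bad sets. Then there is a full set $B$ such that, for every $\alpha\in B$, the set $B\setminus\{\alpha\}$ is not $\alpha$-bad.

*Proof.* Suppose not. We run a recursion of length $\omega_1$. At each stage, each level $j$ has a current uncountable set $C_j\subset A_j$ and a current partition $(C_{j,\xi})_{\xi<\omega_1}$ of $C_j$ into uncountable sets. Initially $C_j=A_j$.

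At stage $\xi$, put $W_\xi=\bigcup_jC_{j,\xi}$ and split it into full sets $B_\nu$, $\nu<\omega_1$. Choose $\alpha_\nu\in B_\nu$ such that $B_\nu\setminus\{\alpha_\nu\}$ is $\alpha_\nu$-bad. Choose $j$ such that
$$S_\xi=A_j\cap\{\alpha_\nu:\nu<\omega_1\}$$
is uncountable. Replace $C_j$ by $S_\xi$ and give it a new partition. Leave the other levels unchanged. Each $\alpha\in S_\xi$ now has an $\alpha$-bad set contained in $W_\xi\setminus S_\xi$.

We claim that $W_\xi\setminus S_\xi$ misses every later $W_{\xi'}$. In the replaced level, all later sets lie in $S_\xi$. In any other level $k$, the set $W_{\xi'}\cap A_k$ lies in a piece $C_{k,\xi''}$, with $\xi''>\xi$, of the partition current at stage $\xi$. Indeed, take $\xi''$ to be the first stage strictly between $\xi$ and $\xi'$ at which level $k$ is replaced, or $\xi''=\xi'$ if there is none. This proves the claim.

The current sets decrease. So after level $j$ has been replaced $m$ times, every $\alpha\in C_j$ has $m$ pairwise disjoint $\alpha$-bad sets. Thus level $j$ is replaced fewer than $N_j$ times.

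In particular, the data of each level are eventually constant below any limit stage, and we continue with those data. The recursion therefore runs through all $\omega_1$ stages. Each stage makes a replacement, but only countably many replacements are possible. This is a contradiction. ∎

## 3. A rigidity theorem

Put $I_j=\{j\}\times\omega_1$ for $j=1,2,\dots$, and $I=\bigcup_jI_j$. Let $L=\ell^\infty(I;\mathbb R)$, with unit vectors $e_\alpha$. For $t\in L$ and $0<r\le1$, define
$$T(t,r)=\{t+h+\theta e_\alpha:\ \|h\|_\infty<r,\ 0\le\theta\le1,\ \alpha\in I_j\text{ for some }j>1/r\}.$$

Let $g:L\to\mathbb R$ be $C^2$. Call $r$ *admissible at $t$* if $g'$ and $g''$ are bounded on $T(t,r)$. Call $g$ *tame* if every $t$ has an admissible $r$.

**Proposition 3.** If $g$ is tame, then for all but finitely many $j$ the set $\{\alpha\in I_j:g(e_\alpha)\ne g(0)\}$ is countable.

*Proof.* Let $R(t)\in(0,1]$ be the supremum of the numbers admissible at $t$. If $r$ is admissible at $t$ and $\|t'-t\|_\infty<r/2$, then $T(t',r/2)\subset T(t,r)$. So $R$ is locally bounded away from zero.

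Call $(t,\lambda)\in L\times[0,1]$ *active* if, for infinitely many $j$, there are uncountably many $\alpha\in I_j$ with $g(t+\lambda e_\alpha)\ne g(t)$. No pair $(t,0)$ is active. We must show that $(0,1)$ is not active.

**Claim.** If $(t,\lambda)$ is active, $0<\eta\le\lambda$ and $\eta<R(t)$, then $(t',\lambda-\eta)$ is active for some $t'$ with $\|t'-t\|_\infty\le\eta$.

Choose $r>\eta$ admissible at $t$, and let $C$ bound $g'$ and $g''$ on $T(t,r)$. By activity, there is an infinite set $J$ of integers $j>1/r$, together with numbers $\varepsilon_j>0$ and uncountable sets $A_j\subset I_j$, such that
$$|g(t+\lambda e_\alpha)-g(t)|>\varepsilon_j\qquad(j\in J,\ \alpha\in A_j).\tag{1}$$
Let $A=\bigcup_{j\in J}A_j$. For $\alpha\in A_j$, call $D\subset A$ $\alpha$-bad if
$$|g(t+\lambda e_\alpha+\eta1_D)-g(t+\lambda e_\alpha)|>\varepsilon_j.$$
For disjoint sets $D_1,\dots,D_N$, the function
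$$u\mapsto g\Big(t+\lambda e_\alpha+\eta\sum_i u_i1_{D_i}\Big)$$
has first and second derivatives bounded by $C$ on $[0,1]^N$. By Lemma 1, the hypothesis of Lemma 2 holds with $N_j=N(C,\varepsilon_j)$.

Split $A$ into $\aleph_1$ disjoint full sets and apply Lemma 2 inside each. This gives $\aleph_1$ disjoint full sets $B$ satisfying its conclusion. By Lemma 1 with base point $t$, for each $\varepsilon>0$ only finitely many of them satisfy $|g(t+\eta1_B)-g(t)|>\varepsilon$. So one of them satisfies $g(t+\eta1_B)=g(t)$.

Fix this $B$ and put $t'=t+\eta1_B$. For $\alpha\in B\cap A_j$,
$$t'+(\lambda-\eta)e_\alpha=t+\lambda e_\alpha+\eta1_{B\setminus\{\alpha\}}.$$
The value of $g$ at this point is within $\varepsilon_j$ of $g(t+\lambda e_\alpha)$. By (1), it differs from $g(t)=g(t')$. Since $B$ is full, the claim follows.

We finish with a completeness argument of the kind used by Kurzweil [Kur]. Suppose $(t_0,\lambda_0)=(0,1)$ is active. Apply the claim repeatedly, with $\eta_n=\min(\lambda_n,R(t_n)/2)$, to obtain active pairs $(t_n,\lambda_n)$.

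Since $\lambda_{n+1}=\lambda_n-\eta_n$ is never zero, we always have $\eta_n=R(t_n)/2$. Also $\sum\eta_n\le1$. Hence $(t_n)$ converges in $L$ while $R(t_n)\to0$. This contradicts the local lower bound on $R$. ∎

## 4. The counterexample

### 4.1. The open set

Let $X$ be the space of functions $x:I\to\mathbb C$ with finite norm
$$\|x\|=\sup_j\ \sup_{S\subset I_j,\ |S|=j}\ \frac1j\sum_{\alpha\in S}|x_\alpha|.$$
It is an $\ell^\infty$-sum of renormed copies of $\ell^\infty(\omega_1;\mathbb C)$, so it is complete. We regard it as a real Banach space. The following facts are immediate.

- **(X1)** $\|x\|\le\|x\|_\infty$.
- **(X2)** If $\alpha\in I_j$, then $\|e_\alpha\|=1/j$ and $|x_\alpha|\le j\|x\|$.
- **(X3)** If $\|x\|<c$, then fewer than $j$ indices $\alpha\in I_j$ satisfy $|x_\alpha|\ge c$.

Let $Y\subset X$ be the closure of the finitely supported vectors, and let $q:X\to X/Y$ be the quotient map. Put $Z=L/c_0(I)$ and define
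$$\Phi:Z\to X/Y,\qquad\Phi([\tau])=q(e^{i\tau}),$$
where the exponential is taken coordinatewise. By (X1), $\Phi$ is well defined and 1-Lipschitz. Give $E=X\oplus Z$ the maximum norm, and set
$$U=\{(x,z)\in E:\ \|qx-\Phi(z)\|<1/2\}.$$

By the Bartle–Graves theorem [BG], a quotient map of Banach spaces has a continuous right inverse. Let $s$ be one for $q$. Then $(x,z)\mapsto(x-s\Phi(z),z)$ is a homeomorphism from $U$ onto $\{x:\|qx\|<1/2\}\times Z$. The map $x\mapsto x/(1-2\|qx\|)$ is a homeomorphism from the first factor onto $X$. So $U$ is homeomorphic to $E$, and in particular contractible.

### 4.2. The 2-form

Fix a smooth real 2-form $\sigma$ on $\mathbb C$, supported in $\{|\zeta|\le1/4\}$, with $\int\sigma=1$. Regard each coordinate $x_\alpha$ as a linear map $E\to\mathbb C$, and put
$$\omega=\sum_{j\ge1}2^{-j}\omega_j,\qquad \omega_j=\sum_{\alpha\in I_j}x_\alpha^*\sigma.$$

**Lemma 4.** The form $\omega$ is smooth and closed on $U$.

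*Proof.* Let $(x,[\tau])\in U$. Choose a finitely supported $y$ with $\|x-e^{i\tau}-y\|<1/2$, and let $m$ be the size of its support. Let $O\subset X$ be the open ball of radius $1/2$ about $e^{i\tau}+y$. By (X3), every $x'\in O$ satisfies
$$|x'_\alpha-e^{i\tau_\alpha}|<1/2\quad\text{for all but at most }j+m\text{ indices }\alpha\in I_j.\tag{2}$$
The nonexceptional coordinates have modulus greater than $1/2$. By (X2), they stay outside the support of $\sigma$ on the ball of radius $1/(4j)$ about $x'$.

So near $x'$ the sum defining $\omega_j$ has at most $j+m$ nonzero terms. Thus $\omega_j$ is smooth and closed on $O\times Z$. By (X2), on this set
$$\|D^k\omega_j\|\le C_k\,(j+m)\,j^{k+2},$$
where $C_k$ depends only on $\sigma$ and $k$. The series $\sum2^{-j}\omega_j$ therefore converges uniformly on $O\times Z$, together with all its derivatives. ∎

### 4.3. The circle bundle

We use the classical Weil–Kostant construction, which needs no smooth partitions of unity.

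Cover $U$ by open balls $V_a\subset U$. Their nonempty finite intersections are convex. The Poincaré lemma gives 1-forms $\beta_a$ on $V_a$ and functions $f_{ab}=-f_{ba}$ on $V_a\cap V_b$, all smooth, with
$$d\beta_a=\omega,\qquad df_{ab}=\beta_b-\beta_a.$$
The sums $f_{ab}+f_{bc}+f_{ca}$ are constant and form a real Čech 2-cocycle. By Leray's theorem, the second Čech cohomology of this cover is $H^2(U;\mathbb R)=0$. After adding constants to the $f_{ab}$, we may therefore assume that these sums vanish.

Glue the products $V_a\times\mathbb R/2\pi\mathbb Z$, with angular coordinates $\varphi_a$, by the rule $\varphi_a=\varphi_b+f_{ab}$. This gives a smooth principal circle bundle $\mathrm{pr}:P\to U$. We write $v\cdot\vartheta$ for the rotation of $v\in P$ through the angle $\vartheta$. The forms $d\varphi_a+\beta_a$ agree on overlaps. They define a connection form $\kappa$ with $d\kappa=\mathrm{pr}^*\omega$.

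Let $(\psi_c)$ be a *continuous* locally finite partition of unity subordinate to the cover. The functions $\varphi_a-\sum_c\psi_cf_{ac}$ agree on overlaps and trivialize $P$ topologically. So $P$ is homeomorphic to $U\times S^1$. It is metrizable, and $\pi_1(P)=\mathbb Z$ is generated by a fibre.

### 4.4. Proof of Theorem A(3)

Fix $v\in P$, lying over $(x,z)\in U$, and write $z=[\tau]$. Define
$$p:L\to E,\qquad p(t)=\big(x+e^{i\tau}(e^{2\pi it}-1),\ z+2\pi[t]\big).$$
The expression $qx-\Phi(z)$ takes the same value at every point $p(t)$, so $p$ maps into $U$. The map $p$ is smooth, and $p'$ and $p''$ are bounded on $L$. By (X1) and (X2),
$$\|p(t+h)-p(t)\|\le2\pi\|h\|_\infty,\qquad \|p(t+\theta e_\alpha)-p(t)\|\le2/j\quad(\alpha\in I_j,\ \theta\in\mathbb R).$$
Consequently,
$$p(T(t,r))\text{ lies in the ball of radius }9r\text{ about }p(t).\tag{3}$$

**A horizontal lift.** Each function $x_\alpha\circ p$ depends only on the real variable $t_\alpha$. Hence $p^*\omega=0$, and the forms $p^*\beta_a$ are closed. Local primitives of $-p^*\beta_a$ give local horizontal lifts of $p$, unique up to a constant rotation. Since $L$ is simply connected, they continue to a smooth lift $\tilde p:L\to P$ with $\tilde p(0)=v$ and $\tilde p^*\kappa=0$.

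**Its holonomy.** Put $c_\alpha=x_\alpha-e^{i\tau_\alpha}$. By (2), all but finitely many $\alpha\in I_j$ satisfy $|c_\alpha|<1/2$. Fix such an $\alpha$.

The loop $\theta\mapsto p(\theta e_\alpha)$, $0\le\theta\le1$, lies in the plane $\{(x+\zeta e_\alpha,z):\zeta\in\mathbb C\}$. This plane lies in $U$, because $\mathbb Ce_\alpha\subset Y$. In terms of the $\alpha$-th coordinate, $\omega$ restricts on the plane to $2^{-j}\sigma$. The loop is the positively oriented unit circle about $c_\alpha$, and it encloses the support of $\sigma$. Trivializing $P$ smoothly over the plane and applying Stokes' theorem gives
$$\tilde p(e_\alpha)=v\cdot(-2^{-j}).\tag{4}$$

**Fourier coefficients.** Let $f:P\to\mathbb R$ be smooth, and let $k\ne0$ be an integer. Put
$$f_k(w)=\frac1{2\pi}\int_0^{2\pi}f(w\cdot\vartheta)e^{-ik\vartheta}\,d\vartheta,\qquad g=f_k\circ\tilde p.$$
Over $V_a$ we have $f_k=e^{ik\varphi_a}h_a$ for a smooth function $h_a:V_a\to\mathbb C$. On $p^{-1}(V_a)$ write $\varphi=\varphi_a\circ\tilde p$. Then
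$$d\varphi=-p^*\beta_a,\qquad dg=e^{ik\varphi}\,p^*\mu_a,\quad\text{where }\mu_a=dh_a-ikh_a\beta_a.\tag{5}$$

Given $t\in L$, choose $a$ with $p(t)\in V_a$. By continuity, $\beta_a$, $\mu_a$ and $D\mu_a$ are bounded on some ball about $p(t)$ inside $V_a$. By (3), (5) and the bounds on $p'$ and $p''$, both $g'$ and $g''$ are bounded on $T(t,r)$ for small $r$. So the real and imaginary parts of $g$ are tame.

By Proposition 3, for every sufficiently large $j$ there is an $\alpha\in I_j$ that satisfies both (4) and $g(e_\alpha)=g(0)$. For this $\alpha$,
$$f_k(v)=g(0)=g(e_\alpha)=e^{-ik2^{-j}}f_k(v).$$
For large $j$ the exponential is not $1$, so $f_k(v)=0$. This holds for every $k\neq0$, so $f$ is constant on the fibre through $v$. ∎

### 4.5. Proof of Theorem A(1) and A(2)

Let $\mu$ be a closed 1-form on $P$, and let $c$ be its integral over a fibre. If $c\ne0$, then
$$w\mapsto\exp\Big(\frac{2\pi i}{c}\int_v^w\mu\Big)$$
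is a well-defined smooth function that is not constant on the fibres. This contradicts A(3). So $c=0$. Since a fibre generates $\pi_1(P)$, path integration gives a primitive of $\mu$. Thus $H^1_{dR}(P)=0$.

If $\omega=d\beta$ on $U$, then $\kappa-\mathrm{pr}^*\beta$ is a closed 1-form on $P$ with integral $2\pi$ over a fibre. We have just seen that this is impossible. So $\omega$ is not exact. ∎

### 4.6. Proof of Corollary B

Write $\mathbb T^n$ for the $n$-torus. Integration along a torus factor commutes with $d$ up to sign.

For $k\ge2$, we have $H^k(U\times\mathbb T^{k-2};\mathbb R)=0$. The closed form $\omega\wedge\mathrm{vol}$ is not exact, since integrating a primitive along the torus would make $\omega$ exact.

For $k\ge1$, we have $H^k(P\times\mathbb T^{k-1};\mathbb R)=\mathbb R$, detected by the cycle $(\text{fibre})\times\mathbb T^{k-1}$. Integrating a closed $k$-form along $\mathbb T^{k-1}$ gives a closed, hence exact, 1-form on $P$. So the $k$-form has integral zero over that cycle, and $\rho_k=0$.

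By A(3) and the Hahn–Banach theorem, every smooth map from $P$ to a Hausdorff locally convex space is constant on the fibres. The same therefore holds for smooth maps to $S^1\subset\mathbb C$. But the angular coordinate of a trivialization has degree one on the fibres. This proves the remaining assertions. ∎

## 5. Patching without partitions of unity

Let $\mathcal O$ be the sheaf of smooth real functions. Call an $\mathcal O$-module $\mathcal F$ *extensible on* an open set $V$ if $\mathcal F(V)\to\mathcal F_y$ is onto for every $y\in V$. This property passes to open subsets. Call $\mathcal F$ *locally extensible* if every point has such a neighbourhood.

A *zero set* in $V$ is a set $a^{-1}(0)$ with $a:V\to[0,\infty)$ smooth. Finite unions of zero sets are zero sets.

In a separable Banach space, every closed ball is a zero set. To see this, choose functionals $\ell_n$ of norm at most one with $\|x\|=\sup_n\ell_n(x)$. Let $\psi(u)=e^{-1/u}$ for $u>0$, and $\psi(u)=0$ otherwise. Then
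$$\sum_n2^{-n}\psi(\ell_n(x-c)-r)$$
is smooth and vanishes exactly when $\|x-c\|\le r$.

The next lemma is a sheaf version of the extension phenomenon found by Atkin [A]. "Near a set" means on some open neighbourhood of it.

**Lemma 5.** Let $V$ be open in a separable Banach space, and let $\mathcal F$ be extensible on $V$. Let $s$ be a section of $\mathcal F$ on an open neighbourhood $W\subset V$ of a zero set $S\subset V$. Then some $G\in\mathcal F(V)$ equals $s$ near $S$.

*Proof.* We may assume $W\neq\emptyset$. By the Lindelöf property, there are closed balls $B_n\subset W$ whose interiors cover $W$, and sections $F_n\in\mathcal F(V)$ equal to $s$ near $B_n$. Put $K_n=B_1\cup\dots\cup B_n$. Fix a smooth $\chi:\mathbb R\to\mathbb R$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$.

We construct $G_n\in\mathcal F(V)$ equal to $s$ near $K_n$, starting from $G_1=F_1$. Given $G_n$, choose smooth $a,b\ge0$ with zero sets $K_n$ and $B_{n+1}$ respectively. Off $K_n\cap B_{n+1}$, put
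$$H_n=\chi\Big(\frac b{a+b}\Big)(F_{n+1}-G_n).$$
Since $F_{n+1}-G_n$ vanishes near $K_n\cap B_{n+1}$, the section $H_n$ extends by zero to $V$. It vanishes near $K_n$ and equals $F_{n+1}-G_n$ near $B_{n+1}$. So we may take $G_{n+1}=G_n+H_n$.

Choose a smooth $\delta\ge0$ with zero set $S$, and put
$$G=G_1+\sum_{n\ge1}\chi(n\delta)H_n.$$
The sum is locally finite on $W$, because $H_n$ vanishes near $K_n$. It is locally finite on $V\setminus S$ because of the factors $\chi(n\delta)$. So $G\in\mathcal F(V)$. Near a point of $S$, only finitely many $H_n$ are nonzero, and their coefficients equal $1$. Hence $G=s$ there. ∎

**Proposition 6.** If $M$ is a separable Banach manifold and $\mathcal F$ is a locally extensible $\mathcal O$-module, then $H^m(M,\mathcal F)=0$ for all $m\ge1$.

*Proof.* Embed $\mathcal F$ in a flabby $\mathcal O$-module $\mathcal G$, with quotient $\mathcal Q$. Then $\mathcal Q$ is extensible on $M$, and $H^{m+1}(M,\mathcal F)\cong H^m(M,\mathcal Q)$ for $m\ge1$. By induction, it suffices to treat $m=1$. That is, we must lift each $\gamma\in\mathcal Q(M)$ to $\mathcal G(M)$.

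Cover $M$ by chart domains on which $\mathcal F$ is extensible and $\gamma$ lifts. Since $M$ is paracompact, this cover has an open star refinement. Since $M$ is regular and Lindelöf, we can then choose sets $B_n\subset V_n\subset O_n$, $n\ge1$, such that:

- $O_n$ belongs to the original cover and $V_n$ to the refinement;
- $V_n\subset O_i$ whenever $V_n\cap V_i\ne\emptyset$;
- $B_n$ is a closed ball in the chart $O_n$ and is closed in $M$;
- the interiors of the $B_n$ cover $M$.

Each $B_i\cap V_n$ is a zero set in $V_n$, since either it is empty or $V_n\subset O_i$. Put $K_n=B_1\cup\dots\cup B_n$.

There is a lift $s_1$ of $\gamma$ near $K_1$. Suppose $s_n$ is a lift on an open set $W\supset K_n$, and let $t$ be a lift on $V_{n+1}$. Then $s_n-t$ is a section of $\mathcal F$ near the zero set $K_n\cap V_{n+1}$ of $V_{n+1}$. By Lemma 5, we can add an element of $\mathcal F(V_{n+1})$ to $t$ so that $t=s_n$ on an open set $N$ with
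$$K_n\cap V_{n+1}\subset N\subset W\cap V_{n+1}.$$

Choose an open set $V'$ with $B_{n+1}\subset V'\subset\overline{V'}\subset V_{n+1}$. The open set $W'=(W\setminus\overline{V'})\cup N$ contains $K_n$, and $W'\cap V'\subset N$. So $s_n|_{W'}$ and $t|_{V'}$ glue to a lift $s_{n+1}$ near $K_{n+1}$, which equals $s_n$ near $K_n$.

The interiors of the $K_n$ increase to $M$, so these lifts define a global lift. ∎

**Proof of Theorem C.** Let $H$ be a blid map on a model space, and let $f$ be a smooth Banach-valued map defined near a point $y$ of that space. For small $\varepsilon>0$, the map
$$x\mapsto f\big(y+\varepsilon H((x-y)/\varepsilon)\big)$$
is defined and smooth everywhere, and it equals $f$ near $y$ (this is the argument of [BR]). So each sheaf $\Omega^k$ is extensible on chart domains, and is acyclic by Proposition 6.

By the Poincaré lemma, $\Omega^\bullet$ is thus an acyclic resolution of the constant sheaf $\mathbb R$. Since $M$ is metrizable and locally contractible, the usual sheaf-theoretic comparison with singular cochains shows that every $\rho_k$ is an isomorphism.

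It remains to check the examples. Choose a real $h\in C_c^\infty(\mathbb R)$ with $h(u)=u$ near $0$. On the self-adjoint part of a unital C\*-algebra, the map $a\mapsto h(a)$ is bounded and is the identity near $0$. Fourier inversion gives
$$h(a)=\int\hat h(\xi)e^{i\xi a}\,d\xi,$$
with $\hat h$ rapidly decreasing. By Duhamel's formula, the $k$-th derivative of $a\mapsto e^{i\xi a}$ on the self-adjoint part has norm at most $|\xi|^k$. So $a\mapsto h(a)$ is smooth, and hence is a blid map. This covers unitary groups and the space $C(K,\mathbb R)$.

Blid maps pass to finite products. They also pass to complemented subspaces, by composing with the projection. The model spaces of $C(K,N)$ are spaces of continuous sections of vector bundles over $K$, and each of these is complemented in some $C(K,\mathbb R)^n$. ∎
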